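\documentclass[11pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hess}{Hess}

\title[Randomised Trees with Transcendental Gates]{Lower Bounds for Randomised Computation Trees with Transcendental Gates}
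\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove superlinear lower bounds for randomised computation trees with two-sided error whose gates include logarithms, real powers, restricted analytic functions and arbitrary semialgebraic functions of bounded arity. Suppose every path has at most $k$ nodes, of which at most $t$ use a gate other than an arithmetic operation or a square root. Then element distinctness requires $k+t\log\log n=\Omega(n\log n)$, and the knapsack problem requires $k+t\log n=\Omega(n^2)$. The constants depend only on the arity and the error probability, and not on the complexity of the gates. It follows that a randomised tree for element distinctness needs $\Omega(n\log n/\log\log n)$ additions and subtractions, even when multiplications and divisions are free.
\end{abstract}

\maketitle

\section{Introduction}
A computation tree processes real inputs by evaluating one function at a time and branching on the sign of the result. If the functions are the arithmetic operations and the square root, a deterministic tree needs depth $\Omega(n\log n)$ for element distinctness and $\Omega(n^2)$ for knapsack~\cite{Ben83}. Many optimality statements in computational geometry rest on bounds of this kind. The algorithms of that field, however, are often randomised, and the real RAM on which they run is commonly equipped with roots, logarithms and trigonometric functions~\cite{PS85}. To our knowledge, it has been open whether any superlinear lower bound for these problems survives when randomness and transcendental functions are both available.

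We show that the classical bounds survive, up to factors of $\log\log n$ and $\log n$, for a large class of transcendental gates. We also show that nothing is lost unless such gates are used very often, and we deduce a superlinear bound on randomised additive complexity.

The input is a point $x\in[0,1]^{2n}$. \emph{Element distinctness} asks whether two coordinates of $x$ are equal, \emph{set disjointness} asks whether one of the first $n$ coordinates equals one of the last $n$, and \emph{knapsack} asks whether some set of coordinates has sum $1$. A gate is any function of boundedly many arguments given by a finite program in real powers, logarithms and restricted analytic functions (Section~\ref{sec:trees}). It costs one step however long its program is, and affine combinations are free.

Consider a randomised tree with error probability at most $\varepsilon<1/2$. Suppose that each path has at most $k$ nodes, and that all but $t$ of them compute a product, a reciprocal or a square root. Theorem~\ref{thm:main} states that
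\begin{align}
k+t\log\log n&=\Omega(n\log n)&&\text{for element distinctness and set disjointness},\label{eq:ed}\\
k+t\log n&=\Omega(n^2)&&\text{for knapsack}.\label{eq:knapsack}
\end{align}
The depth is therefore always $\Omega(n\log n/\log\log n)$ and $\Omega(n^2/\log n)$, respectively. If $t=o(n\log n/\log\log n)$, then~\eqref{eq:ed} gives the optimal bound $\Omega(n\log n)$. The case $t=0$ is the randomised version of Ben-Or's model, square roots included.

One standard primitive is only partly covered. The exponential function may be applied to bounded arguments and to linear combinations of logarithms, but our proof does not allow it on arbitrary unbounded arguments.

The proof studies inputs $(u,Au+y)$, where $A$ is a permutation matrix or a $0/1$ matrix and $1\gg y_1\gg\dots\gg y_n>0$. A correct tree must be able to tell, for many indices $i$, whether $y_i$ vanishes. We show that the corresponding rows of $A$ can then be recovered from a limit of Hessians of a potential attached to the path. For a fixed path, the minors of these Hessians are polynomials of degree $O(n+k)$ on an algebraic variety of dimension $O(n+t)$. The derivatives of the non-arithmetic gates enter as free coordinates, which is why their complexity plays no role. The Hilbert function of this variety limits the number of matrices that one path can serve.

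\subsection{Previous and related work}
Ben-Or's argument counts connected components, and it does not extend to randomised trees in general. Bürgisser, Karpinski and Lickteig~\cite{BKL93} gave a problem with deterministic complexity $\Omega(n\log n)$ and randomised complexity $O(n)$. With the floor function and hashing, Rabin's algorithm~\cite{Rab76} even finds a closest pair in expected linear time.

Randomised lower bounds for element distinctness and knapsack were proved for decision trees of bounded degree by Grigoriev, Karpinski, Meyer auf der Heide and Smolensky~\cite{GKMS96}. For computation trees with arithmetic operations, Grigoriev and Karpinski~\cite{GK97} obtained $\Omega(n^2)$ for knapsack, and Grigoriev~\cite{Gri99} obtained $\Omega(n\log n)$ for element distinctness. These are the results closest to ours, and both bounds are contained in the case $t=0$. Their proofs apply the degree method of Strassen and Baur~\cite{Str73,BS83} to the test polynomials along a path. That method requires the gates to be algebraic of controlled degree. From this line of work we take the choice of inputs at a hierarchy of small distances from a flat, and the reduction of tests to their leading terms. Grigoriev, Karpinski and Smolensky~\cite{GKS96} used the same reduction for analytic decision trees. In their model a test may involve all variables at unit cost, so element distinctness has depth one.

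For deterministic trees with Pfaffian gates, including the unrestricted exponential, Grigoriev and Vorobjov~\cite{GV96} proved the bound $\Omega(\sqrt{\log N})$ for membership in a polyhedron with $N$ faces, provided $N$ is large. The square root reflects the quadratic exponent in Khovanskii's bound~\cite{Kho91}. For the arrangements considered here $\log N=O(n^2)$, so an estimate of that shape is at most linear.

Several of our tools are borrowed from other settings. The expansions in Section~\ref{sec:paths} are convergent grid-based series, in the terminology of~\cite{Hoe06}, and Lemma~\ref{lem:prepare} is an elementary local relative of the preparation theorem of Lion and Rolin~\cite{LR97}. The multipliers in Section~\ref{sec:counting} express the reverse differentiation of~\cite{BS83}. The rank of a mixed Hessian was used for communication lower bounds by Abelson~\cite{Abe80}, and in randomised models by Grigoriev~\cite{Gri08} and by Blanc, Dwivedi, Hansen, Limaye and Mahajan~\cite{BDH26}. A rank is at most linear in $n$, and we count the possible limits of the Hessian instead. Counting by the dimension of a space of polynomials follows Rónyai, Babai and Ganapathy~\cite{RBG01}.

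\subsection{Structure of the paper}
Section~\ref{sec:trees} defines the model and states the two facts from algebraic geometry that we need. Section~\ref{sec:paths} analyses a single tree near a flat and recovers rows of $A$ from a Hessian. Section~\ref{sec:counting} bounds the number of matrices that can arise from one path. Section~\ref{sec:lower} combines these results to prove the lower bounds, and Section~\ref{sec:conclusions} describes what remains open.

\subsection{Notation and conventions}
We write $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and assume $n\ge2$. For a matrix $A$ with $n$ rows and $D\subseteq[n]$, the submatrix formed by the rows in $D$ is $A_D$, and similarly for vectors. The complement of $D$ in $[n]$ is $D^c$. The empty minor of a matrix counts as a minor and equals $1$. Subscripts such as $\phi_{vu}$ denote blocks of second derivatives. Cubes and boxes have sides parallel to the axes. Implicit constants depend only on the arity $a$ and the error probability $\varepsilon$.

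\section{Computation trees and degree bounds}\label{sec:trees}

\subsection{Gates and trees}
We fix an integer $a\ge2$.

\begin{definition}[Gate]
The \emph{elementary operations} are the following:
\begin{enumerate}
\item real constants, addition and multiplication;
\item the functions $\log z$ and $z^\gamma$, for any fixed $\gamma\in\R$, on $z>0$;
\item \emph{restricted analytic functions}, that is, functions on a compact box $Q\subset\R^l$ that extend analytically to a neighbourhood of $Q$.
\end{enumerate}
A \emph{program} is a finite ternary tree with $a$ real arguments. Each inner vertex applies an elementary operation to arguments and earlier results, and branches on the sign of its result. Each leaf returns an argument or a result. A \emph{gate} is the partial function on $\R^a$ computed by a program.
\end{definition}

\begin{example}
Division, roots of any order and $\arctan$ are gates. So are $\exp$, $\sin$ and $\cos$ on any bounded interval, and polynomials in $a$ variables of any degree. By~\cite[Section 2]{DMM94}, every globally subanalytic function is piecewise given by terms in restricted analytic functions, arithmetic operations and roots, with pieces described by the signs of such terms. Every globally subanalytic function of $a$ variables, and in particular every semialgebraic one, is thus a gate.
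\end{example}

\begin{definition}[Computation tree]
A \emph{computation tree} on $[0,1]^{2n}$ is a finite ternary tree with leaves labelled yes or no. We call its inner vertices \emph{nodes}. The $j$-th node of a path forms a vector $p_j=(p_{j,1},\dots,p_{j,a})$ of affine functions of the input $x$ and of the earlier values $w_1,\dots,w_{j-1}$. It computes $w_j=g_j(p_j)$ and branches on the sign of $w_j$. There are three kinds of node.
\begin{enumerate}
\item At an \emph{arithmetic node}, $w_j$ is $p_{j,1}p_{j,2}$, $1/p_{j,1}$ or $\sqrt{p_{j,1}}$.
\item At a \emph{gate node}, $g_j$ is any gate, given by a program.
\item At a \emph{monomial node}, $w_j=\exp(p_{j,1})$, where $p_{j,1}$ is a real linear combination of earlier values of the form $w_l=\log p_{l,1}$.
\end{enumerate}
Every operation must be defined on every input that reaches it. The tree has \emph{cost} $(k,t)$ if each path has at most $k$ nodes, of which at most $t$ are not arithmetic.
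\end{definition}

The gates and the real coefficients may vary from node to node and with $n$. The sign of an affine function is tested by multiplying it by $1$.

\begin{definition}[Randomised tree]
A \emph{randomised tree} of cost $(k,t)$ is a probability distribution on a finite or countable family of trees of cost $(k,t)$. It solves a decision problem with error $\varepsilon$ if, for each input, the probability of a wrong answer is at most $\varepsilon$.
\end{definition}

\begin{remark}
A single tree with additional random real inputs reduces to this definition. The sets of random inputs on which it errs, indexed by $x$, form a family definable in the o-minimal structure $\R_{\mathrm{an},\exp}$~\cite{DMM94}, for each of our three problems. This family has finite VC dimension~\cite{Las92}. By~\cite{VC71}, some finite sample of the random inputs reproduces all the error probabilities to any given accuracy.
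\end{remark}

The \emph{markers} of a tree $T$ are the arguments $p_{j,b}$ of its arithmetic and gate nodes, together with the results of all inner vertices in the programs of its gate nodes. Let $\FF\subset\R$ be the field generated by the exponents $\gamma$ in these programs and by the coefficients used at monomial nodes. This field is countable. We can therefore assign to the markers $f$ of $T$ real \emph{weights} $\lambda_f$ that are linearly independent over $\FF$. We fix such weights once for each tree.

\subsection{Polynomials on a variety}
We use two standard results. By Bézout's inequality~\cite{Hei83}, if $V\subseteq\CC^N$ is the zero set of $e$ polynomials of degree at most $\delta\ge1$, then the degrees of its irreducible components have sum at most $\delta^e$. By Chardin's theorem~\cite{Cha89}, the Hilbert function of an irreducible projective variety of dimension $r$ and degree $\Delta$ is at most $\Delta\binom{s+r}{r}$ in each degree $s\ge1$.

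\begin{lemma}\label{lem:hilbert}
Let $V\subseteq\CC^N$ be the zero set of $e$ polynomials of degree at most $3$, and suppose $\dim V\le r$. Then the polynomials of degree at most $s$, restricted to $V$, form a space of dimension at most $3^e\binom{s+r}{r}$.
\end{lemma}

\begin{proof}
Apply Chardin's theorem to the projective closure of each component, and sum the bounds using Bézout's inequality.
\end{proof}

\section{Asymptotics along a path}\label{sec:paths}
For $A\in\R^{n\times n}$ and $u,y\in\R^n$, put
\[
x_A(u,y)=(u,Au+y)\in\R^{2n}.
\]
We describe the behaviour of one tree on these inputs when $y_1\gg\dots\gg y_n$.

\subsection{Monomials and expansions}
A property of $y$ holds \emph{eventually} if
\[
\exists\delta_1>0\ \forall y_1\in(0,\delta_1)\ \cdots\ \exists\delta_n>0\ \forall y_n\in(0,\delta_n)\colon\ \text{the property holds}.
\]
If finitely many properties hold eventually, then so does their conjunction, and it holds for at least one $y$. All limits in $y$ are taken in this sense.

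Set $L_{i,0}=y_i$ and $L_{i,h+1}=-1/\log L_{i,h}$. A \emph{monomial} is a finite product $\prod_{i,h}L_{i,h}^{\alpha_{i,h}}$ with real exponents. A monomial other than $1$ tends to $0$ or to $\infty$. To see which, take the largest index $i$ that occurs, then the smallest $h$ with $\alpha_{i,h}\ne0$, and read off the sign of this exponent. Hence the relation $\fm\prec\fn$, meaning $\fm/\fn\to0$, is a total order. We call $\fm$ \emph{small} if $\fm\prec1$.

For $D\subseteq[n]$, a \emph{$D$-monomial} is one that involves only indices $i\in D$. A monomial is \emph{$D$-admissible} if it is the product of a $D$-monomial and of nonnegative integer powers of the $y_i$ with $i\notin D$.

\begin{definition}[Frame]
A \emph{frame} consists of a set $D\subseteq[n]$, a nonempty bounded open cube $Z\subset\R^n$, a number $\eta\in(0,1)$, and a list $\fm=(\fm_1,\dots,\fm_N)$ of small $D$-admissible monomials that includes $y_1,\dots,y_n$. Its \emph{domain} is
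\[
U=\{(u,y)\colon u\in Z,\ y_i>0\text{ for }i\in D,\ y_i\ge0\text{ for }i\notin D,\ \fm_l(y)<\eta\text{ for all }l\}.
\]
To \emph{refine} a frame is to enlarge $D$, pass to a subcube of $Z$, decrease $\eta$ or extend the list.
\end{definition}

Whenever $L_{i,h}$ occurs in a monomial that we use, we tacitly put $L_{i,0},\dots,L_{i,h}$ on the list. All monomials in use are then defined on $U$. Refinement can only shrink the domain.

\begin{lemma}\label{lem:domain}
For each $u\in Z$, the point $(u,y)$ lies in $U$ eventually. If $(u,y)\in U$ and $i\notin D$, then the point obtained by setting $y_i=0$ also lies in $U$.
\end{lemma}

\begin{proof}
The first claim holds because every $\fm_l$ is small. By admissibility, setting $y_i=0$ either leaves $\fm_l(y)$ unchanged or makes it zero.
\end{proof}

\begin{definition}[Expansion]
A function $f$ on $U$ has an \emph{expansion} if
\[
f(u,y)=\fn(y)\,F(u,\fm_1(y),\dots,\fm_N(y)),
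\]
where $\fn$ is a $D$-monomial and $F$ is a real power series about the centre of the box $\overline Z\times[-\eta,\eta]^N$ that converges absolutely on a neighbourhood of this box. We call $f$ \emph{prepared} if it is identically zero, or if it has an expansion in which $F$ has no zero on the box. In the second case, $\fn$ is its \emph{leading monomial}.
\end{definition}

Both properties persist under refinement. A prepared function has constant sign on $U$. Any function $F$ that is analytic near the centre of the box meets the convergence requirement after we shrink $Z$ and $\eta$.

\begin{lemma}\label{lem:prepare}
If $f$ has an expansion, then the frame can be refined so that $f$ is prepared. For every index $i$ that this refinement adds to $D$, the exponent of $y_i$ in the leading monomial of $f$ is positive.
\end{lemma}

\begin{proof}
Write $F(u,\zeta)=\sum_{\nu\in\N^N}c_\nu(u)\zeta^\nu$. If $\nu\le\nu'$ coordinatewise and $\nu\ne\nu'$, then $\fm^{\nu'}\prec\fm^\nu$. By Dickson's lemma, every subset of $\N^N$ has finitely many minimal elements. It follows that a given monomial equals $\fm^\nu$ for only finitely many $\nu$, and that every nonempty set of monomials of the form $\fm^\nu$ has a largest element.

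For a monomial $\fp$, let $C_\fp=\sum_{\fm^\nu=\fp}c_\nu$. If every $C_\fp$ vanishes identically on $Z$, then $f=0$ on $U$ by absolute convergence, and no refinement is needed. Otherwise let $\fp$ be the largest monomial for which $C_\fp$ does not vanish identically. Let $\nu_1,\dots,\nu_q$ be the minimal elements of $\{\nu\colon\fm^\nu\prec\fp\}$. Assign each $\nu$ in this set to one $\nu_l\le\nu$, and let $F_l$ be the sum of $c_\nu(u)\zeta^{\nu-\nu_l}$ over the $\nu$ assigned to $\nu_l$. Each $F_l$ converges absolutely near the box, and
\begin{equation}\label{eq:prepare}
f=\fn\fp\Bigl(C_\fp(u)+\sum_{l=1}^q\frac{\fm^{\nu_l}}{\fp}\,F_l(u,\fm)\Bigr)
\end{equation}
wherever $\fp\ne0$.

Add to $D$ all indices that occur in $\fp$. The monomials $\fm^{\nu_l}/\fp$ are small and admissible for the new $D$, and we add them to the list. Pass to a subcube on whose closure $C_\fp$ has no zero. For sufficiently small $\eta$, the series in brackets in~\eqref{eq:prepare} has no zero on the new box, so $f$ is prepared with leading monomial $\fn\fp$. If $i$ is a new index, then $y_i$ has positive exponent in $\fp$ and does not occur in $\fn$.
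\end{proof}

\subsection{The path followed near a flat}
We now prepare the markers of a tree one at a time.

\begin{proposition}\label{prop:path}
Let $T$ be a computation tree and $A\in\R^{n\times n}$. Suppose that $x_A$ maps $Z_0\times[0,\eta_0)^n$ into $[0,1]^{2n}$, where $Z_0$ is a nonempty open cube and $0<\eta_0<1$. Then there is a frame with $Z\subseteq Z_0$ and $\eta\le\eta_0$ such that:
\begin{enumerate}
\item all inputs in $x_A(U)$ follow the same path of $T$, and the same branch of each program on that path;
\item every marker they meet is prepared as a function on $U$, and the exponents of the leading monomials lie in $\FF$;
\item for each $i\in D$, the exponent of $y_i$ is nonzero in the leading monomial of some nonzero marker.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $D=\varnothing$, $Z=Z_0$, $\eta=\eta_0$ and $\fm=(y_1,\dots,y_n)$. The coordinates of $x_A$ have expansions. We follow the computation and maintain that all markers and node values met so far are prepared. Their signs are then constant on $U$, so the next operation is the same throughout $U$. We check that its result has an expansion, after a refinement that leaves $D$ unchanged.

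\emph{Sums and products.} A product of expansions is an expansion. For a sum $\fn F+\fn'F'$ with $\fn'\prec\fn$, add $\fn'/\fn$ to the list and factor out $\fn$. The case $\fn'=\fn$ is immediate. This also covers the affine functions $p_{j,b}$.

\emph{Powers and logarithms.} The operand is a positive prepared function $\fn F$, so $F>0$ on the box. Its power $\fn^\gamma F^\gamma$ is prepared after shrinking the box. If $\fn=\prod L_{i,h}^{\alpha_{i,h}}$, then
\[
\log(\fn F)=\log F-\sum_{i\in D}\sum_h\alpha_{i,h}L_{i,h+1}^{-1}
\]
is a sum of functions with expansions.

\emph{Restricted analytic functions.} Let $\psi$ be defined on the compact box $Q$. Its operands are prepared and bounded on $U$. By Lemma~\ref{lem:domain}, the leading monomial of each nonzero operand is therefore $1$ or small. Add the small ones to the list. The vector of operands then has the form $G(u,\fm)$ with $G$ analytic. If $u_0$ is the centre of $Z$, then $G(u_0,0)$ is a limit of points of $Q$, and so lies in $Q$. Hence $\psi\circ G$ extends analytically to a neighbourhood of $(u_0,0)$.

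Whenever a marker has been computed, we prepare it by Lemma~\ref{lem:prepare}. The value of a gate node is a marker. The value of an arithmetic or monomial node is either zero or, up to sign, a product of powers of absolute values of nonzero markers. It is thus prepared with no change to $D$. This completes the induction and proves~(1).

All exponents introduced above lie in $\FF$, which gives~(2). The set $D$ grows only when Lemma~\ref{lem:prepare} is applied to a marker, which gives~(3).
\end{proof}

By Lemma~\ref{lem:domain} and part~(1), the answer of the tree does not change when $y_i$ is set to zero for an index $i\notin D$. We next show that the rows of $A$ indexed by $D$ can be read off from the computation.

\subsection{The Hessian of the potential}
Take a frame as in Proposition~\ref{prop:path} with $D\ne\varnothing$. Define the \emph{potential}
\[
\Phi(u,y)=\sum_f\lambda_f\log|f(u,y)|,
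\]
where the sum is over the nonzero markers that are met. We hold $y_{D^c}$ fixed and use $u$ and $v=A_Du+y_D$ as coordinates. These are coordinates of the input $x_A(u,y)$ itself. Write $\phi(u,v)$ for the potential in these coordinates.

\begin{proposition}\label{prop:limit}
Fix $u\in Z$. Eventually $\phi_{vv}$ is invertible, and
\[
M:=-\phi_{vv}^{-1}\phi_{vu}\longrightarrow A_D.
\]
\end{proposition}

\begin{proof}
Since the markers are prepared,
\[
\Phi=\sum_{i\in D}\sum_h\beta_{i,h}\log L_{i,h}+G(u,\fm),
\]
where $G$ is analytic near the box. The coefficient $\beta_{i,0}$ is a linear combination of the weights over $\FF$, and this combination is nontrivial by Proposition~\ref{prop:path}(3). Thus $\beta_{i,0}\ne0$ for all $i\in D$.

Put $E_i=y_i\,\partial/\partial y_i$. Induction on $h$ gives $E_i\log L_{i,h}=L_{i,1}\cdots L_{i,h}$, which is $1$ for $h=0$ and small otherwise. Consequently $E_i$ maps every small monomial to a linear combination of small monomials. The first and second derivatives of $G$ are bounded on the box, so the chain rule yields
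\[
E_i\Phi\to\beta_{i,0},\qquad E_iE_{i'}\Phi\to0,\qquad E_i\,\frac{\partial\Phi}{\partial u_l}\to0
\qquad(i,i'\in D,\ l\in[n]).
\]
Let $Y=\operatorname{diag}(y_i)_{i\in D}$. Since $y_iy_{i'}\,\partial^2/\partial y_i\partial y_{i'}=E_iE_{i'}-\delta_{ii'}E_i$, we obtain
\[
Y\Phi_{y_Dy_D}Y\to-\operatorname{diag}(\beta_{i,0})_{i\in D},\qquad Y\Phi_{y_Du}\to0.
\]
The first limit is invertible. The change of coordinates gives $\phi_{vv}=\Phi_{y_Dy_D}$ and $\phi_{vu}=\Phi_{y_Du}-\Phi_{y_Dy_D}A_D$. Hence
\[
M-A_D=-Y\,(Y\Phi_{y_Dy_D}Y)^{-1}\,Y\Phi_{y_Du}\to0.\qedhere
\]
\end{proof}

\section{Counting limits of Hessians}\label{sec:counting}
We bound the number of matrices that can share a path by comparing two estimates for the span of products of minors.

\subsection{The variety of a path}
Put $c=2a^2+5a+2$.

\begin{proposition}\label{prop:count}
Let $T$ have cost $(k,t)$. Fix a path of $T$, a set $D\subseteq[n]$ of size $d\ge1$, and a matrix $B\in\R^{(n-d)\times n}$. Let $\cC$ be a finite set of matrices $A$ with $A_{D^c}=B$, each of which admits a frame as in Proposition~\ref{prop:path} with this path and this set $D$. Then, for every $m\ge1$, the products of $m$ minors of $A_D$ span a space of functions on $\cC$ of dimension at most
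\[
3^{ck}\binom{m(2n+4k)+r}{r},\qquad r=2n+ct.
\]
\end{proposition}

\begin{proof}
Let $\ell\le k$ be the number of nodes on the path. Take $A\in\cC$ and a point $(u,y)$ in the domain of its frame with all $y_i>0$. The domain contains a neighbourhood of this point. Put $\xi=(u,v)$. The input consists of $u$, $v$ and $Bu+y_{D^c}$, so it is an affine function of $\xi$ whose linear part depends only on $D$ and $B$.

\emph{Step 1: a local description.} Near the chosen point we can write
\begin{equation}\label{eq:local}
w_j=g_j(p_j)\quad(1\le j\le\ell),\qquad\phi=\sum_{j=1}^\ell\theta_j(p_j),
\end{equation}
with $g_j$ and $\theta_j$ analytic on an open subset of $\R^a$. At a gate node, let $g_j$ be the composition of the elementary operations on the branch taken. Each of these is analytic near the point at which it is applied. At a square-root node whose argument vanishes at the point, the argument is prepared and so vanishes identically, and we replace $g_j$ by $0$. At the remaining nodes $g_j$ is already analytic. Let $\theta_j$ be the sum of $\lambda_f\log|f|$ over the nonzero markers of node $j$, each regarded as a function of $p_j$.

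\emph{Step 2: minors of the Hessian.} Regard $w\in\R^\ell$ as an independent variable, introduce multipliers $\mu\in\R^\ell$, and set
\[
\cL(\xi,w,\mu)=\sum_{j=1}^\ell\bigl[\theta_j(p_j)+\mu_j\bigl(g_j(p_j)-w_j\bigr)\bigr].
\]
Write $\omega=(w,\mu)$. The equation $\cL_\omega=0$ says that $w_j=g_j(p_j)$ and
\begin{equation}\label{eq:multipliers}
\mu_j=\sum_{l>j}\Bigl\langle\nabla\theta_l+\mu_l\nabla g_l,\ \frac{\partial p_l}{\partial w_j}\Bigr\rangle
\end{equation}
for all $j$. It has the solution $\omega(\xi)$ given by the actual node values and by backward recursion in~\eqref{eq:multipliers}. By~\eqref{eq:local}, $\cL(\xi,\omega(\xi))=\phi(\xi)$.

We have $\cL_{\mu\mu}=0$, and $\cL_{\mu w}$ is triangular with diagonal entries $-1$. Therefore $\det\cL_{\omega\omega}=(-1)^\ell$. Implicit differentiation gives
\[
\Hess\phi=\cL_{\xi\xi}-\cL_{\xi\omega}\cL_{\omega\omega}^{-1}\cL_{\omega\xi}.
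\]
By the determinant formula for Schur complements, each $d\times d$ minor of $\Hess\phi$ equals $(-1)^\ell$ times the minor of $\Hess\cL$ obtained by adjoining all rows and columns indexed by $\omega$. The latter minor has order $d+2\ell$.

Let $z$ be the vector consisting of the input $x$ and, for every $j$, the values at the chosen point of
\[
p_j,\quad w_j,\quad\mu_j,\quad\nabla g_j,\quad\nabla\theta_j,\quad\Hess g_j,\quad\Hess\theta_j.
\]
For each arithmetic node we also include numbers $q_{j,1},\dots,q_{j,a}$, where $q_{j,b}=1/p_{j,b}$ if $p_{j,b}\ne0$ and $q_{j,b}=0$ otherwise. The entries of $\Hess\cL$ are polynomials of degree at most $2$ in $z$. Their coefficients depend only on the linear parts of the maps $(\xi,w)\mapsto p_j$, and hence only on the path, $D$ and $B$.

Suppose $\phi_{vv}$ is invertible. Up to a fixed sign, each minor of $M$ is a maximal minor of
\[
(I\mid-M)=\phi_{vv}^{-1}(\phi_{vv}\mid\phi_{vu}).
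\]
So for each minor $\sigma$ of a $d\times n$ matrix there is a polynomial $P_\sigma$, the same for all $A\in\cC$ and all points, with
\begin{equation}\label{eq:minor}
\sigma(M)\det\phi_{vv}=P_\sigma(z),\qquad\deg P_\sigma\le2(d+2\ell)\le2n+4k.
\end{equation}

\emph{Step 3: the variety.} The vector $z$ satisfies the affine equations that define the $p_j$ in terms of $x$ and $w$, and the quadratic equations~\eqref{eq:multipliers}. At an arithmetic node, dropping the index $j$ and writing $\lambda_b$ for the weight of the $b$-th argument, it also satisfies
\[
p_b^2q_b=p_b,\qquad p_bq_b^2=q_b,\qquad
\nabla\theta=(\lambda_bq_b)_b,\qquad\Hess\theta=-\operatorname{diag}(\lambda_bq_b^2)_b.
\]
Depending on the operation, it further satisfies
\[
\begin{array}{llll}
\text{product:}&w=p_1p_2,&\partial_1g=p_2,\ \ \partial_2g=p_1,&\partial_1\partial_2g=\partial_2\partial_1g=1,\\[2pt]
\text{reciprocal:}&w=q_1,&\partial_1g=-q_1^2,&\partial_1^2g=2q_1^3,\\[2pt]
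\text{square root:}&w^2=p_1,&\partial_1g=wq_1/2,&\partial_1^2g=-wq_1^2/4,
\end{array}
\]
and all other first and second derivatives of $g$ are zero. The last line remains valid when $p_1=0$ and $g$ has been replaced by $0$.

These are at most $ck$ equations of degree at most $3$, and they depend only on the path. Let $V$ be their complex zero set. Project $V$ to the coordinates $x$ and, for the non-arithmetic nodes, $w_j$ and the derivatives of $g_j$ and $\theta_j$. There are at most $r$ such coordinates. Given their values, a forward pass through the nodes determines all remaining coordinates except $\mu$, up to the signs of the square roots. Then~\eqref{eq:multipliers} determines $\mu$. The projection thus has finite fibres, and $\dim V\le r$.

\emph{Step 4: passing to the limit.} Let $W$ be the complex vector space with a basis indexed by the $m$-tuples $(\sigma_1,\dots,\sigma_m)$ of minors. Consider two linear maps on $W$. The first sends a tuple to the function $P_{\sigma_1}\cdots P_{\sigma_m}$ on $V$. The second sends it to the function $A\mapsto\sigma_1(A_D)\cdots\sigma_m(A_D)$ on $\cC$.

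Take an element of the kernel of the first map, and let $R$ be the corresponding linear combination of products of minors. For $A\in\cC$, equation~\eqref{eq:minor} shows that $R(M)(\det\phi_{vv})^m=0$ eventually. By Proposition~\ref{prop:limit}, $R(M)=0$ eventually and $M\to A_D$. Hence $R(A_D)=0$, and the element lies in the kernel of the second map. The rank of the second map is therefore at most that of the first, which Lemma~\ref{lem:hilbert} bounds as claimed.
\end{proof}

\subsection{Interpolation by minors}
For the two families that we need, products of few minors already span all functions. The first statement below is the reason why only a factor $\log\log n$ is lost for element distinctness.

\begin{lemma}\label{lem:interpolation}
Let $1\le d\le n$. The products of $m$ minors span all functions on each of the following sets:
\begin{enumerate}
\item the $d\times n$ matrices whose rows are distinct standard basis vectors, with $m=2\lceil\log_2n\rceil$;
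\item the set $\{0,1\}^{d\times n}$, with $m=2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a matrix corresponds to an injection $\pi\colon[d]\to[n]$. Label the rows by distinct binary strings of length $\lceil\log_2n\rceil$. Prescribing one digit defines a set of rows $S$, and there are $m$ such sets. For a fixed $\pi$, take the product over these sets of the minors with rows $S$ and columns $\pi(S)$. At the matrix of $\pi'$, this product is nonzero exactly when $\pi'(S)=\pi(S)$ for every $S$. Each singleton is an intersection of sets $S$, so this happens exactly when $\pi'=\pi$.

(2) Use the lexicographic order with $X_{11}>X_{12}>\dots>X_{1n}>X_{21}>\cdots$ on polynomials in the entries. The initial term of a minor is the product of its diagonal entries. Let $S\subseteq[d]\times[n]$. On each of the $d+n-1$ diagonals of the matrix, the positions in $S$ form the main diagonal of a square submatrix. The product of the corresponding minors, padded with empty minors, has initial term $X^S=\prod_{(i,l)\in S}X_{il}$. Reducing modulo the relations $X_{il}^2=X_{il}$ replaces each term by a divisor, so $X^S$ remains the initial term. We obtain $2^{dn}$ multilinear polynomials with distinct initial terms. They form a basis of the functions on $\{0,1\}^{d\times n}$.
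\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Hard matrices}
\begin{definition}
A matrix $A\in\R^{n\times n}$ is \emph{hard} for a decision problem on $[0,1]^{2n}$ if there are a nonempty open cube $Z_0$ and $\eta_0\in(0,1)$ with the following property. For all $(u,y)\in Z_0\times[0,\eta_0)^n$, the point $x_A(u,y)$ lies in $[0,1]^{2n}$, and the correct answer at this point is yes exactly when some $y_i$ is zero.
\end{definition}

For knapsack we replace each of the last $n$ inputs $x_i$ by $1-x_i$. This substitution preserves the unit cube and the cost of a tree.

\begin{lemma}\label{lem:hard}
Every permutation matrix is hard for element distinctness and for set disjointness. After the above substitution, every matrix in $\{0,1\}^{n\times n}$ is hard for knapsack.
\end{lemma}

\begin{proof}
For the first claim, choose $Z_0$ with closure in $(0,1)^n$ such that the coordinates of $u$ are pairwise distinct on $\overline{Z_0}$. The inputs are the numbers $u_l$ and $u_{\pi(i)}+y_i$. For small $\eta_0$, the only possible equalities are $u_{\pi(i)}+y_i=u_{\pi(i)}$.

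For knapsack, the items are the numbers $u_l$ and $1-(Au)_i-y_i$. The items indexed by $S,S'\subseteq[n]$ have sum $1$ exactly when
\[
H_{S,S'}(u):=\sum_{l\in S}u_l+\sum_{i\in S'}\bigl(1-(Au)_i\bigr)-1=\sum_{i\in S'}y_i.
\]
Choose $Z_0$ with closure in $(0,1/(2n))^n$ such that each affine function $H_{S,S'}$ is either identically zero or has no zero on $\overline{Z_0}$. For small $\eta_0$, the equation can hold only if $H_{S,S'}$ is identically zero. This forces $S'\ne\varnothing$, and then $y_i=0$ for $i\in S'$. Conversely, if $y_i=0$, take $S'=\{i\}$ and let $S$ be the support of the $i$-th row of $A$.
\end{proof}

\begin{proposition}\label{prop:inequality}
Let $\cA$, $K$ and $m$ be given by one of the following:
\begin{enumerate}
\item $\cA$ is the set of $n\times n$ permutation matrices, $K(d)=d!$ and $m=2\lceil\log_2n\rceil$;
\item $\cA=\{0,1\}^{n\times n}$, $K(d)=2^{dn}$ and $m=2n$.
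\end{enumerate}
Suppose every $A\in\cA$ is hard for a problem that is solved with error $\varepsilon<1/2$ by a randomised tree of cost $(k,t)$. Put $\kappa=(1-2\varepsilon)/4$ and $r=2n+ct$. Then, for some $d\ge\kappa n$,
\begin{equation}\label{eq:inequality}
K(d)\le\kappa^{-1}2^n3^{(c+1)k}\binom{m(2n+4k)+r}{r}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\varepsilon<1/2-\kappa$, we may condition on a finite set of trees of probability close to $1$ and assume that the error is at most $1/2-\kappa$.

Fix $A\in\cA$, with its cube $Z_0$ and number $\eta_0$. Apply Proposition~\ref{prop:path} to the finitely many trees in turn, starting each time from the cube produced by the previous application. Each tree $T$ receives a frame, a path and a set $D(T,A)$. The cubes are nested, so Lemma~\ref{lem:domain} provides a point $(u,y)$ that lies in all the domains and has every $y_i>0$. Let $y^{(i)}$ be obtained from $y$ by setting $y_i=0$.

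The correct answer is no at $x_A(u,y)$ and yes at $x_A(u,y^{(i)})$. If $i\notin D(T,A)$, both inputs follow the same path of $T$, so $T$ errs on one of them. Neither input depends on the random choice of $T$. Hence
\[
\Pr_T\{i\notin D(T,A)\}\le1-2\kappa,
\]
and the expected size of $D(T,A)$ is at least $2\kappa n$.

Now average over $A\in\cA$. For some tree $T$, the mean of $|D(T,A)|$ over $\cA$ is at least $2\kappa n$. As $|D(T,A)|\le n$, at least $\kappa|\cA|$ matrices satisfy $|D(T,A)|\ge\kappa n$. The tree has at most $3^k$ paths. Therefore at least $\kappa2^{-n}3^{-k}|\cA|$ matrices share the same path and the same set $D$, of size $d\ge\kappa n$.

In both cases, $A_{D^c}$ takes $|\cA|/K(d)$ values as $A$ ranges over $\cA$. So there is a set $\cC$ of at least $\kappa2^{-n}3^{-k}K(d)$ matrices that also share $A_{D^c}$. The map $A\mapsto A_D$ is injective on $\cC$. By Lemma~\ref{lem:interpolation}, the products of $m$ minors of $A_D$ span a space of functions on $\cC$ of dimension $|\cC|$. Proposition~\ref{prop:count} now gives~\eqref{eq:inequality}.
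\end{proof}

\subsection{Element distinctness and knapsack}

\begin{theorem}\label{thm:main}
For every $a\ge2$ and $\varepsilon<1/2$ there are $c_0>0$ and $n_0$ such that the following holds for $n\ge n_0$. If a randomised tree of cost $(k,t)$ solves element distinctness or set disjointness on $[0,1]^{2n}$ with error $\varepsilon$, then
\[
k+t\log\log n\ge c_0\,n\log n.
\]
If it solves knapsack on $[0,1]^{2n}$ with error $\varepsilon$, then
\[
k+t\log n\ge c_0\,n^2.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hard}, Proposition~\ref{prop:inequality} applies. Take logarithms in~\eqref{eq:inequality}, and use $\log\binom{s+r}{r}\le r+r\log(1+s/r)$ together with $r\ge2n$. This gives
\begin{equation}\label{eq:logs}
\log K(d)\le O(n+k)+(2n+ct)\Bigl[1+\log\bigl(1+m(1+2k/n)\bigr)\Bigr].
\end{equation}

For the first claim we may assume $k\le n\log n$. Since $m=O(\log n)$, the square bracket in~\eqref{eq:logs} is $O(\log\log n)$. Also $\log d!\ge\kappa n\log n-O(n)$. Thus
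\[
\kappa n\log n\le O(k+t\log\log n)+O(n\log\log n).
\]
For knapsack we may assume $k\le n^2$. The bracket is then $O(\log n)$, and
\[
\kappa n^2\log2\le O(k+t\log n)+O(n\log n).
\]
In each case the last term is at most half the left-hand side when $n$ is large.
\end{proof}

\begin{remark}
Sorting solves the first two problems with cost $(O(n\log n),0)$. Knapsack has cost $(O(n^2\log n),0)$ by the linear decision trees of Kane, Lovett and Moran~\cite{KLM19}. The first bound of Theorem~\ref{thm:main} passes to every problem to which element distinctness reduces with $O(n)$ arithmetic nodes. Examples are sorting, finding a closest pair, and counting the vertices of a planar convex hull, for which one uses the points $(x_i,x_i^2)$.
\end{remark}

\subsection{Analytic gates and additive complexity}
When every gate is analytic everywhere, no restriction on the arguments is needed. The next statement covers, for example, trees built from $+$, $-$, $\times$, $\exp$, $\sin$, $\cos$ and $\tanh$.

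\begin{corollary}
Consider randomised trees in which every node applies an arbitrary real analytic function $\R^a\to\R$ to affine combinations of the inputs and earlier values. With error $\varepsilon<1/2$, such trees need depth $\Omega(n\log n/\log\log n)$ for element distinctness and $\Omega(n^2/\log n)$ for knapsack.
\end{corollary}

\begin{proof}
Along a fixed path, each vector $p_j$ is given by a continuous function on $[0,1]^{2n}$, and so stays in a compact box. We may therefore replace each function by a restricted analytic one. Apply Theorem~\ref{thm:main} with $t=k$.
\end{proof}

\begin{corollary}
Consider randomised trees with real constants, the operations $+$, $-$, $\times$, $\div$ on two operands, and sign tests. Suppose each path contains at most $k$ additions and subtractions, and any finite number of other steps. With error $\varepsilon<1/2$, element distinctness requires $k=\Omega(n\log n/\log\log n)$ and knapsack requires $k=\Omega(n^2/\log n)$.
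\end{corollary}

\begin{proof}
We simulate each tree in our model. For each input and each result $z$ of an addition or subtraction, test the sign of $z$, and compute $\log|z|$ if $z\ne0$. Every other value is either zero or a constant times a product of integer powers of the nonzero numbers $z$. Its sign is already known on the path, so testing it needs no node. When it is needed as an operand of an addition or subtraction, one monomial node computes it up to a known constant factor. The simulation has depth $O(n+k)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
Randomisation, logarithms, real powers and subanalytic gates of bounded arity can together reduce the depth of element distinctness by a factor of at most $O(\log\log n)$. They cannot bring the depth of knapsack below the order $n^2/\log n$. Two questions are left open.

\subsection{The remaining logarithmic factors}
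We do not know whether $\Omega(n\log n)$ and $\Omega(n^2)$ hold for all $t$. The loss comes from Proposition~\ref{prop:count}. Each non-arithmetic node adds a bounded number of dimensions to the variety of the path, and each dimension contributes the bracket in~\eqref{eq:logs}. Removing the loss would need either a sharper count of the permutation or $0/1$ matrices among the limits, or some use of the relations between the value of a gate and its derivatives.

\subsection{The unrestricted exponential}
A tree with both division and the unrestricted exponential can form $\exp(y_1/y_2)$, which has no expansion in the sense of Section~\ref{sec:paths}. Our theorem says nothing about such trees. The count in Section~\ref{sec:counting} uses only that the gates are smooth at the points where they are evaluated, so it would still apply. What is missing is an analogue of Propositions~\ref{prop:path} and~\ref{prop:limit} in which the scale of monomials may contain exponentials.

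\end{document}
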